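\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Strongly Regular Graphs with Parameters\\ $(160,54,18,18)$ and $(250,81,24,27)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The existence of strongly regular graphs with parameters $(160,54,18,18)$ and $(250,81,24,27)$ is listed as unknown in the tables of Brouwer and Van Maldeghem \cite{BM}. Bao, Xiang and Zhao \cite{BXZ} obtained strongly regular Cayley graphs with Denniston parameters by matching the classes of a partition of one finite field with cyclotomic classes of another. In this paper, we replace the first field by an arbitrary set, and its partition by a family of graphs covering every pair equally often. With this construction we show that both graphs exist. We also obtain a strongly regular graph with parameters $(1792,972,516,540)$, and we extend each of the three graphs to an infinite family. No computer calculation is used.
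\end{abstract}

\section{Introduction}

Let $\Gamma$ be a simple graph on $v$ vertices that is neither complete nor edgeless. We call $\Gamma$ \emph{strongly regular} with parameters $(v,k,\lambda,\mu)$ if it is $k$-regular, any two adjacent vertices have $\lambda$ common neighbors, and any two distinct nonadjacent vertices have $\mu$ common neighbors. In terms of the adjacency matrix $M$, the condition reads
$$M^2=kI+\lambda M+\mu(J-I-M),$$
where $J$ is the all-one matrix. The eigenvalues of a regular graph on the orthogonal complement of the all-one vector $\one$ are called its \emph{restricted eigenvalues}.

Two standard examples will be needed. The $3\times3$ grid (two cells are adjacent when they share a row or a column) is strongly regular with valency $4$ and restricted eigenvalues $1$ and $-2$. For $m\ge5$, the \emph{Kneser graph} $K(m,2)$ has the $2$-subsets of an $m$-set as vertices, adjacent when disjoint. It is strongly regular with valency $\binom{m-2}{2}$ and restricted eigenvalues $1$ and $3-m$. The graph $K(5,2)$ is the Petersen graph.

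The basic problem of the subject is to decide which parameter sets occur. The state of this problem for small $v$ is tabulated in \cite[Chapter 12]{BM}. Small open cases have usually been settled individually and by computer. Examples are the graph with parameters $(216,40,4,8)$ of Crnkovi\'c, Rukavina and \v{S}vob \cite{CRS} and the graph with parameters $(65,32,15,16)$ of Gritsenko \cite{G}. We consider the parameter sets $(160,54,18,18)$ and $(250,81,24,27)$. Both are marked as open in \cite{BM}, and we know of no later construction for either.

A strongly regular graph with $\lambda=\mu$ is equivalent to a symmetric $2$-$(v,k,\lambda)$ design together with a polarity that has no absolute points. A symmetric $2$-$(160,54,18)$ design was found in 1993 by Spence, Tonchev and van Trung \cite{STT}, but this did not settle the existence of the graph. Its parameters are the case $u=2$ of
$$v=4u^2\big((2u-1)^2+1\big),\qquad k=u(2u-1)^3,\qquad \lambda=\mu=u(u-1)(2u-1)^2 .$$
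The next case, $u=3$, was realized by Janko and Kharaghani \cite{JK}; see also \cite{IK}. The parameters $(250,81,24,27)$ are those of the point graph of a hypothetical partial geometry ${\rm pg}(9,8,3)$, which would have $225$ lines of size $10$.

Our starting point is the recent work on partial difference sets with Denniston parameters. Extending results of Davis et al.\ \cite{DHJP} and De Winter \cite{DW}, Bao, Xiang and Zhao \cite{BXZ} constructed such sets in $\F_{q^m}\times\F_{q^{2m}}$ for every prime power $q$. Their sets have the form
\begin{equation}\label{bxz}
\bigcup_i\,(P_i\times E_i)\ \cup\ (\F_{q^m}^*\times\{0\}),
\end{equation}
where the $P_i$ are the cosets of $\F_q^*$ in $\F_{q^m}^*$ and each $E_i$ is a union of cyclotomic classes of $\F_{q^{2m}}$. In the language of graphs, the complete graph on the first factor is cut into pieces, and each piece is tensored with a Cayley graph on the second factor. The last term in (\ref{bxz}) adds disjoint cliques, which correct the one eigenvalue that would otherwise be out of place. Related product constructions inside abelian groups appear in \cite{P}.

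We observe that this idea does not need a group structure on the first factor. If the second factor is an affine plane of order $q$, partitioned by directions, then each nonprincipal character of the plane singles out one piece. The pieces may therefore overlap, their adjacency matrices need not commute, and they need not even be regular. With five graphs on ten points and $q=4$ we obtain a strongly regular graph with parameters $(160,54,18,18)$. With six Petersen graphs and $q=5$ we obtain one with parameters $(250,81,24,27)$. With nine copies of $K(8,2)$ and $q=8$ we obtain one with parameters $(1792,972,516,540)$.

When the pieces are edge-disjoint and each is a union of disjoint cliques, our construction reduces to one of Wallis \cite{W}, which was developed further by Fon-Der-Flaass \cite{F} and Muzychuk \cite{M}. At the end of Section 3 we use their method to extend the three graphs to infinite families.

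\section{Characters and Seidel matrices}

We will recognize strongly regular graphs by their spectra.

\begin{theorem}[{see \cite[Section 1.1]{BM}}]\label{spec}
Let $\Gamma$ be a $k$-regular graph on $v$ vertices that is neither complete nor edgeless. Then $\Gamma$ is strongly regular if and only if it has at most two distinct restricted eigenvalues. In that case it has exactly two, say $\theta$ and $\tau$, and
$$\mu=k+\theta\tau,\qquad \lambda=\mu+\theta+\tau,\qquad (k-\theta)(k-\tau)=\mu v .$$
\end{theorem}

Let $q$ be a power of a prime $p$. Let $L_0,L_1,\ldots,L_q$ be the one-dimensional subspaces of $\F_q^2$, and put $L_i^*=L_i\setminus\{0\}$. The additive characters of $\F_q^2$ are
$$\psi_b(y)=\xi_p^{\Tr(b\cdot y)},\qquad b\in\F_q^2,$$
where $\xi_p=e^{2\pi\sqrt{-1}/p}$ and $\Tr$ is the trace from $\F_q$ to $\F_p$. For $E\subseteq\F_q^2$ we write $\psi_b(E)=\sum_{y\in E}\psi_b(y)$. If $b\ne0$, the linear form $y\mapsto b\cdot y$ vanishes on exactly one of the $L_i$ and maps each of the others bijectively onto $\F_q$. This gives the following lemma.

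\begin{lemma}\label{chars}
For every $b\neq0$ there is an index $j$ such that
$$\psi_b(L_i^*)=\begin{cases}q-1,&\text{if } i=j,\\ -1,&\text{otherwise.}\end{cases}$$
\end{lemma}

We will also use Seidel matrices.

\begin{definition}
Let $G$ be a graph on a set $X$ with adjacency matrix $A$. The \emph{Seidel matrix} of $G$ is $S=J-I-2A$. \emph{Switching} $G$ with respect to $U\subseteq X$ means interchanging the edges and the nonedges between $U$ and $X\setminus U$.
\end{definition}

Switching conjugates $S$ by a diagonal $\pm1$ matrix, so it preserves the eigenvalues of $S$. The next lemma describes the classical conference matrix of order $10$.

\begin{lemma}\label{conf}
Let $G$ be obtained by switching from the disjoint union of the $3\times3$ grid and an isolated vertex. Then the Seidel matrix of $G$ has no eigenvalues other than $3$ and $-3$.
\end{lemma}
\begin{proof}
The Seidel matrix $S'$ of the grid satisfies $S'\one=0$ and has eigenvalues $\pm3$ on $\one^\perp$. Hence $S'^2=9I-J$, and
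$$\begin{pmatrix}0&\one^{T}\\ \one&S'\end{pmatrix}^2=9I .$$
Switching preserves this identity.
\end{proof}

\begin{definition}
Let $X$ be a set of size $w\ge2$, and let $h$ be a positive integer. A list $G_0,\ldots,G_q$ of graphs on $X$ is an \emph{$h$-fold cover} of $K_w$ if every $2$-subset of $X$ is an edge of $G_i$ for exactly $h$ indices $i$. Equivalently, the adjacency matrices $A_i$ satisfy
\begin{equation}\label{cover}
A_0+A_1+\cdots+A_q=h(J-I).
\end{equation}
\end{definition}

The following identity is the reason that the added cliques have the desired effect in our construction.

\begin{lemma}\label{ident}
Let $G_0,\ldots,G_q$ be an $h$-fold cover of $K_w$ by strongly regular graphs with valency $\kappa$ and restricted eigenvalues $\rho$ and $-h$. Then
$$(q+1)\kappa=h(w-1)\qquad\text{and}\qquad q\rho=w-\kappa-h .$$
\end{lemma}
\begin{proof}
Taking row sums in (\ref{cover}) gives the first equation. By Theorem \ref{spec} we have $(\kappa-\rho)(\kappa+h)=(\kappa-\rho h)w$, which rearranges to
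$$\rho\,\big(h(w-1)-\kappa\big)=\kappa(w-\kappa-h).$$
By the first equation the left side equals $\rho q\kappa$. Dividing by $\kappa$ gives the second equation.
\end{proof}

Finally, a \emph{Steiner system} $S(2,w,n)$ is a family of $w$-subsets, called blocks, of an $n$-set such that any two points lie in exactly one block. Each point then lies in $r=(n-1)/(w-1)$ blocks. The next theorem is needed only for the infinite families.

\begin{theorem}[\cite{Wi}]\label{wilson}
For fixed $w\ge 2$, an $S(2,w,n)$ exists for all sufficiently large $n$ such that $w-1$ divides $n-1$ and $w(w-1)$ divides $n(n-1)$.
\end{theorem}

\section{Strongly regular graphs from covers and affine planes}

We first construct three covers. The second is well known; see \cite{CC} for a discussion of covers of $K_{10}$ by Petersen graphs.

\begin{lemma}\label{covers}
The following exist.
\begin{enumerate}
\item[\rm(i)] A $2$-fold cover of $K_{10}$ by five graphs whose Seidel matrices have no eigenvalues other than $3$ and $-3$.
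\item[\rm(ii)] A $2$-fold cover of $K_{10}$ by six copies of $K(5,2)$.
\item[\rm(iii)] A $5$-fold cover of $K_{28}$ by nine copies of $K(8,2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $X=\F_3^2\cup\{*\}$. Two distinct points $(a,b)$ and $(a',b')$ of $\F_3^2$ determine a slope $(b-b')/(a-a')\in\{0,1,2,\infty\}$. For distinct slopes $\alpha,\beta$, let $H_{\alpha,\beta}$ be the graph on $X$ in which $*$ is isolated and two points of $\F_3^2$ are adjacent when their slope is $\alpha$ or $\beta$. This is a $3\times3$ grid together with an isolated vertex. Define five graphs as follows.
\begin{itemize}
\item For $a=0,1,2$, the graph $G_a$ is $H_{1,2}$ switched with respect to $\{a\}\times\F_3$.
\item The graph $G_3$ is $H_{\infty,1}$.
\item The graph $G_4$ is $H_{\infty,2}$ switched with respect to $\{*\}$.
\end{itemize}
Their Seidel matrices have the required eigenvalues by Lemma \ref{conf}. The table below lists every pair in $X$ and all the graphs in which it is an edge. In the table, $\{a,a',a''\}=\F_3$.
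\begin{center}
\begin{tabular}{l|l}
pair & edge of\\ \hline
$*$ and $(a,b)$ & $G_a,\ G_4$\\
$(a,b)$ and $(a,b')$, slope $\infty$ & $G_3,\ G_4$\\
$(a,b)$ and $(a',b)$, slope $0$ & $G_a,\ G_{a'}$\\
$(a,b)$ and $(a',b')$, slope $1$ & $G_{a''},\ G_3$\\
$(a,b)$ and $(a',b')$, slope $2$ & $G_{a''},\ G_4$
\end{tabular}
\end{center}
Thus every pair is covered exactly twice.

(ii) Let $X$ be the set of the ten partitions of $\{0,1,\ldots,5\}$ into two triples. For $0\le i\le5$ and $x\in X$, let $\pi_i(x)$ be the pair that forms a triple of $x$ together with $i$. Then $\pi_i$ is a bijection from $X$ onto the set of $2$-subsets of $\{0,\ldots,5\}\setminus\{i\}$. Join $x$ and $x'$ in $G_i$ when $\pi_i(x)\cap\pi_i(x')=\emptyset$, so that $G_i\cong K(5,2)$. The common refinement of two distinct partitions $x,x'$ has cells of sizes $2,2,1,1$. They are adjacent in $G_i$ exactly when $\{i\}$ is one of these cells, which happens for two values of $i$.

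(iii) Let $X$ be the set of the $28$ monic irreducible quadratic polynomials over $\F_8$. These are the polynomials $f=z^2+bz+c$ with $b\ne0$ and $\Tr(c/b^2)=1$. The group $\Lambda={\rm P\Gamma L}(2,8)$, of order $1512$, acts on $X$ if we regard the elements of $X$ as binary quadratic forms up to scalars. Its subgroup $\Lambda_0={\rm A\Gamma L}(1,8)$, of index $9$, is generated by the maps $f(z)\mapsto a^{-2}f(az+e)$, where $a\in\F_8^*$ and $e\in\F_8$, and by the map that squares all coefficients.

Since $\Tr(1)=1$ in $\F_8$, the polynomial $f+b^2$ has two distinct roots in $\F_8$. Sending $f$ to this pair of roots is a bijection from $X$ onto the set of $2$-subsets of $\F_8$. The operation $f\mapsto f+b^2$ commutes with the generators of $\Lambda_0$. Therefore $\Lambda_0$ is transitive on $X$ and preserves the copy $G_0$ of $K(8,2)$ defined by the bijection.

The stabilizer in $\Lambda$ of an element of $X$ has order $54$, so it contains a Sylow $3$-subgroup of $\Lambda$ as a normal subgroup. It is a standard fact that $\Lambda\cong{}^2G_2(3)$ has $28$ Sylow $3$-subgroups and permutes them $2$-transitively; this is the action of the smallest Ree group, see \cite[Section 7.7]{DM}. Hence the stabilizer is a Sylow normalizer, and $\Lambda$ is $2$-transitive on $X$. The nine graphs $g(G_0)$, one for each coset $g\Lambda_0$, are permuted by $\Lambda$. So they cover every pair the same number $h$ of times. From $9\cdot15=27h$ we get $h=5$.
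\end{proof}

Let $q$ be a prime power, let $G_0,\ldots,G_q$ be an $h$-fold cover of $K_w$ on the set $X$, and let $\epsilon\in\{0,1\}$. We define a graph $\Gamma_\epsilon$ on $X\times\F_q^2$. Two distinct vertices $(x,y)$ and $(x',y')$ are adjacent when
\begin{itemize}
\item $y-y'\in L_i^*$ for some $i$, and $x,x'$ are adjacent in $G_i$; or
\item $y=y'$ and $\epsilon=1$.
\end{itemize}
The two clauses correspond to the two terms of (\ref{bxz}). The sets $\{x\}\times\F_q^2$, which we call \emph{fibers}, contain no edges. Every vertex has exactly $h(q-1)+\epsilon$ neighbors in each fiber other than its own. In particular, $\Gamma_\epsilon$ is regular and is neither complete nor edgeless. Our main theorem gives two conditions under which it is strongly regular.

\begin{theorem}\label{main}
Let $\Gamma_0$ and $\Gamma_1$ be defined as above.
\begin{enumerate}
\item[\rm(a)] Suppose that $q=2h$ and that, for some $\sigma>0$, the Seidel matrices of $G_0,\ldots,G_q$ have no eigenvalues other than $q-1$ and $-\sigma$. Then $\Gamma_0$ is strongly regular with valency $h(q-1)(w-1)$ and restricted eigenvalues $h\sigma$ and $-h(q-1)$.
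\item[\rm(b)] Suppose that every $G_i$ is strongly regular with valency $\kappa$ and restricted eigenvalues $\rho$ and $-h$. Put $t=h(q-1)+1$. Then $\Gamma_1$ is strongly regular with valency $t(w-1)$ and restricted eigenvalues $w-\kappa-1$ and $-t$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $M$ be the adjacency matrix of $\Gamma_\epsilon$. For $u\in\mathbb{C}^X$ and $b\in\F_q^2$, let $u\otimes\psi_b$ be the function $(x,y)\mapsto u(x)\psi_b(y)$. By the definition of adjacency,
$$M(u\otimes\psi_b)=(M_bu)\otimes\psi_b,\qquad\text{where}\quad M_b=\sum_{i=0}^q\psi_b(L_i^*)A_i+\epsilon(J-I).$$
The space of functions on $X\times\F_q^2$ is the orthogonal direct sum of the spaces $\mathbb{C}^X\otimes\psi_b$. So the restricted eigenvalues of $\Gamma_\epsilon$ are the eigenvalues of $M_0$ on $\one^\perp$, together with all eigenvalues of the matrices $M_b$ with $b\ne0$. We distinguish three cases.

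\begin{description}
\item[Case (i)] $b=0$.

By (\ref{cover}) we have $M_0=\big(h(q-1)+\epsilon\big)(J-I)$. Its eigenvalue on $\one$ is the valency stated in the theorem. On $\one^\perp$ it acts as $-h(q-1)$ if $\epsilon=0$, and as $-t$ if $\epsilon=1$.

\item[Case (ii)] $b\ne0$ and $\epsilon=0$, under the hypotheses of (a).

Let $j$ be as in Lemma \ref{chars}. Using (\ref{cover}) and $q=2h$, we obtain
$$M_b=qA_j-h(J-I)=-h(J-I-2A_j).$$
This is $-h$ times the Seidel matrix of $G_j$. Hence each eigenvalue of $M_b$ equals $-h(q-1)$ or $h\sigma$.

\item[Case (iii)] $b\ne0$ and $\epsilon=1$, under the hypotheses of (b).

With $j$ as before, we have
$$M_b=qA_j-(h-1)(J-I).$$
The space $\mathbb{C}^X$ is spanned by $\one$ and the eigenvectors of $A_j$ in $\one^\perp$. By Lemma \ref{ident}, the eigenvalue of $M_b$ on such a vector $u$ is
$$\begin{cases}
q\kappa-(h-1)(w-1)=w-\kappa-1,&\text{if } u=\one,\\
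q\rho+h-1=w-\kappa-1,&\text{if } u\perp\one \text{ and } A_ju=\rho u,\\
-qh+h-1=-t,&\text{if } u\perp\one \text{ and } A_ju=-hu.
\end{cases}$$
\end{description}
Cases (i) and (ii) show that, in (a), the graph $\Gamma_0$ has only the two stated restricted eigenvalues. Cases (i) and (iii) show the same for $\Gamma_1$ in (b). Both assertions now follow from Theorem \ref{spec}.
\end{proof}

\begin{corollary}\label{three}
There exist strongly regular graphs with parameters
$$(160,54,18,18),\qquad(250,81,24,27),\qquad(1792,972,516,540).$$
In particular, some symmetric $2$-$(160,54,18)$ design has a polarity without absolute points.
\end{corollary}
\begin{proof}
Apply Theorem \ref{main}(a) to the cover in Lemma \ref{covers}(i), and Theorem \ref{main}(b) to the covers in Lemma \ref{covers}(ii) and (iii). The negative eigenvalues of $K(5,2)$ and $K(8,2)$ are $-2$ and $-5$, as (b) requires. We obtain the following values, where $\lambda$ and $\mu$ are computed from Theorem \ref{spec}.
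\[
\begin{array}{c|cccc|cccccc}
\text{cover}&q&w&h&&v&k&\theta&\tau&\lambda&\mu\\ \hline
\text{(i)}&4&10&2&\sigma=3&160&54&6&-6&18&18\\
\text{(ii)}&5&10&2&\kappa=3&250&81&6&-9&24&27\\
\text{(iii)}&8&28&5&\kappa=15&1792&972&12&-36&516&540
\end{array}
\]
The adjacency matrix of the first graph is a symmetric incidence matrix, with zero diagonal, of a $2$-$(160,54,18)$ design.
\end{proof}

\begin{remark}
The graph on $250$ vertices is not the point graph of a ${\rm pg}(9,8,3)$, because its only cliques of size $10$ are the $25$ sets $X\times\{y\}$. To see this, note that such a clique meets each fiber once, so it has the form $\{(x,y(x)):x\in X\}$. Let $z$ be its characteristic vector, and let $z'$ be the projection of $z$ on the $(-9)$-eigenspace. Then
$$90=z^TMz=81\cdot\tfrac25+6\big(10-\tfrac25\big)-15\|z'\|^2,$$
so $z'=0$. Let $\ell$ be a coset of $L_i$ and put $U=\{x:y(x)\in\ell\}$. If $A_iu=-2u$, then $u\otimes\one_\ell$ lies in the $(-9)$-eigenspace by Cases (i) and (iii), and so $u\perp\one_U$. It follows that $A_i\one_U=\one_U+\frac{|U|}{5}\one$, whence $5$ divides $|U|$.

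Thus the points $y(x)$ lie on at most two lines of each of the six directions. Three distinct points would lie on three different lines of some direction, so $y(x)$ takes at most two values. If it takes two, then each is taken five times, and some $G_i$ contains $K_{5,5}$. This is impossible since $G_i$ has valency $3$.
\end{remark}

We now pass to infinite families. The next lemma is the method of Wallis, Fon-Der-Flaass and Muzychuk \cite{W,F,M}, with one of our graphs placed on each block of a Steiner system. We include a proof of the form that we need.

\begin{lemma}\label{lift}
Let $s$ be a prime power and let $|X|=w\ge2$. Let $\Gamma$ be a strongly regular graph on $X\times\F_s$ with restricted eigenvalues $\theta$ and $-c$. Suppose that each vertex $(x,a)$ has no neighbors in $\{x\}\times\F_s$ and exactly $c$ neighbors in $\{x'\}\times\F_s$ for each $x'\neq x$. For $d\ge2$ put
$$\beta=s^{d-1},\qquad r=\frac{s^d-1}{s-1},\qquad n=(w-1)r+1 .$$
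If an $S(2,w,n)$ exists, then there is a strongly regular graph on $ns^d$ vertices with valency $c\beta(n-1)$ and restricted eigenvalues $\beta\theta$ and $-\beta c$.
\end{lemma}
\begin{proof}
For each block $B$ choose a bijection $\iota_B:B\to X$. For each point $P$, assign to the $r$ blocks $B$ through $P$ nonzero linear forms $f_{P,B}$ on $\F_s^d$, no two of them proportional. The vertices of the new graph are the pairs $(P,y)$ with $P$ a point and $y\in\F_s^d$. Vertices with the same $P$ are nonadjacent. If $P\ne P'$ lie in the block $B$, join $(P,y)$ and $(P',y')$ when
$$\big(\iota_B(P),f_{P,B}(y)\big)\quad\text{and}\quad\big(\iota_B(P'),f_{P',B}(y')\big)$$
are adjacent in $\Gamma$. On the functions that depend only on $P$, the new adjacency matrix acts as $c\beta(J-I)$. This gives the valency and the eigenvalue $-\beta c$.

Let $V$ be the space of functions on $X\times\F_s$ with sum zero on every set $\{x\}\times\F_s$. It is invariant under the adjacency matrix of $\Gamma$, whose eigenvalues on $V$ lie in $\{\theta,-c\}$. For $g\in V$ and a block $B$, define
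$$g_B(P,y)=\begin{cases}g\big(\iota_B(P),f_{P,B}(y)\big),&\text{if } P\in B,\\ 0,&\text{otherwise.}\end{cases}$$
If $B'\neq B$ is another block through $P\in B$, then $g_B(P,\cdot)$ has sum zero on each level set of $f_{P,B'}$. Hence the spaces $V_B=\{g_B:g\in V\}$ are mutually orthogonal, and edges defined by other blocks contribute nothing to the image of $g_B$. Each level set has $\beta$ elements, so the new adjacency matrix acts on $V_B\cong V$ as $\beta$ times that of $\Gamma$. The spaces $V_B$ are orthogonal to the functions of $P$ alone, and their dimensions add up to $nr(s-1)=ns^d-n$. We have therefore found all the eigenvalues, and Theorem \ref{spec} applies.
\end{proof}

\begin{corollary}
Write $\beta=s^{d-1}$ and $r=(s^d-1)/(s-1)$. In each row of the following table, a strongly regular graph with the given parameters exists for all sufficiently large $d$ satisfying the stated condition.
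\[
\begin{array}{c|c|cccc}
s&d&v&k&\mu&\lambda\\ \hline
16&d\equiv0,1\ ({\rm mod}\ 5)&(9r+1)s^d&54r\beta&18\beta(3r-2\beta)&\mu\\
25&\text{any}&(9r+1)s^d&81r\beta&27\beta(3r-2\beta)&\mu-3\beta\\
64&d\equiv0,1\ ({\rm mod}\ 7)&(27r+1)s^d&972r\beta&108\beta(9r-4\beta)&\mu-24\beta
\end{array}
\]
\end{corollary}
\begin{proof}
Identify $\F_q^2$ with $\F_s$, where $s=q^2$. The graphs of Corollary \ref{three} satisfy the hypotheses of Lemma \ref{lift} with $c=6$, $9$ and $36$, respectively. Since $n\equiv1-r\pmod w$, the divisibility conditions of Theorem \ref{wilson} reduce to $w\mid r(r-1)$. For $s=16$ we have $r\equiv d\pmod5$, and for $s=25$ we have $r\equiv1\pmod5$. As $r(r-1)$ is even, $10\mid r(r-1)$ in the first two rows. For $s=64$ we have $r\equiv1\pmod4$ and $r\equiv d\pmod7$, so $28\mid r(r-1)$ in the third row. The values of $\mu$ and $\lambda$ follow from Theorem \ref{spec}.
\end{proof}

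\section{Conclusions}

We have constructed strongly regular graphs by matching the directions of an affine plane with the members of a uniform cover of a complete graph. This settles the existence problem for the parameters $(160,54,18,18)$ and $(250,81,24,27)$. The covers in Lemma \ref{covers} rely on special features of small orders, and it would be interesting to find others. By Theorem \ref{main}(b), a $3$-fold cover of $K_{26}$ by five strongly regular graphs with parameters $(26,15,8,9)$ would give a graph with parameters $(416,250,150,150)$. A $4$-fold cover of $K_{21}$ by eight copies of $K(7,2)$ would give one with parameters $(1029,500,235,250)$. We do not know whether these covers exist. Our results also leave open the existence of a partial geometry ${\rm pg}(9,8,3)$.

\end{document}
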